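\documentclass[aps,onecolumn,showpacs]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Origin of the Chaotic Window in Crackling Noise during Peeling of an Adhesive Tape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The noise of a tape peeled from a roller appears chaotic over a range of pull speeds, but the evidence comes from time series and simulations at individual speeds. We prove that the peel front model used to interpret this noise is chaotic at every speed $V$ of an interval, when the tape is stiff and light and the slips are short. Each slip sets the roller ringing, and the ringing makes the next slip start close to a tangency. In the massless limit this gives an attractor with no stable stick-slip cycle, whose Lyapunov exponent per cycle is $\frac12\ln(V_c/V)+o(1)$ with $V_c$ explicit. For small positive mass and weak coupling along the front, the acoustic signal itself has positive entropy throughout the interval. Outside an explicit larger interval it dies out.
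\end{abstract}

\pacs{05.45.-a, 62.20.Mk, 83.60.Df}
\maketitle

Adhesive contacts are usually characterized under steady loading, although they often fail far from any steady state. When their internal time scales compete with the loading rate, detachment becomes intermittent and emits sound. A tape pulled off its roller is the most familiar example. It is also a convenient setting in which to ask when irregular acoustic emission (AE) is generated by a deterministic law, and by what mechanism.

The jerky motion of the tape is stick-slip between the slow and fast branches of a non-monotonic peel force function \cite{MB}. Hong and Yue \cite{HY} found chaos numerically in a massless model with prescribed jumps between the branches. De, Maybhate and Ananthakrishna \cite{DMA} treated these equations as a singular limit. They reported chaos at small roller inertia and pull speed, and described oscillations of the roller during the stuck phase. The tape mass and the width of the front were included later \cite{DA}. Experiments show that roller oscillations modulate stick-slip through the peel angle \cite{Cortet}.

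Kumar, Ciccotti and Ananthakrishna \cite{KCA} obtained a converged correlation dimension and a positive Lyapunov exponent from AE recorded between $3.8$ and $6.2$ cm/s. They found a similar window in simulations of the peel front model, and suggested that such windows are common in stick-slip. Later studies extended the simulations \cite{KDA,KA}. As far as we know, the published evidence for chaos in this model is entirely numerical. It cannot exclude long transients or periodic states between the sampled speeds, and it gives no law for the exponent. Here we prove chaos on a whole interval of speeds with the apparatus held fixed, compute the Lyapunov exponents, and show that the AE signal carries the chaos. The interval can begin arbitrarily close to the onset of stick-slip, and the force law need not be tuned.

The mechanism uses the square root singularity of grazing motion found by Nordmark \cite{Nordmark}. This singularity is usually studied near a bifurcation, where one orbit has been tuned to touch a switching surface; see also Ref.~\cite{SK} for the effect of fast variables there. In peeling, the dynamics itself brings every cycle close to grazing. A different route to horseshoes in stick-slip, through canards, is known for a periodically forced oscillator \cite{Kristiansen}.

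Consider a roller of radius $R$ at distance $l>R$ from the motor. Let $\alpha$ be the angular position of the peel point, $v$ the peel velocity, $X$ the stretch of the tape, and $\phi(v)$ the peel force with its local maximum scaled to $1$. Lengths are scaled as in Ref.~\cite{KCA}, whose inertia ratio is $C_f$. Put
\[
s=\frac{l\sin\alpha}{\sqrt{l^2+R^2-2lR\cos\alpha}},\qquad \kappa=\frac{l}{l-R},\qquad \delta=\frac{\kappa}{R},\qquad m=\kappa RC_f .
\]
We multiply the time of Ref.~\cite{KCA} by $\sqrt m$, measure velocities in the resulting units, and set $a=R\alpha$. At fixed $l/R$ we have $s=\delta\sigma(a)$, where $\sigma=a+O(\delta^2)$ is odd in $a$ and smooth in $(a,\delta)$. On each of $N$ strips along the front, Eqs.~(2)--(5) of Ref.~\cite{KCA} become
\begin{equation}\label{model}
\begin{gathered}
\dot a=\Omega-v,\qquad \dot\Omega=-\frac{\sigma\phi(v)}{1+s},\qquad \dot X=V-v+s\dot a,\\
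m\ddot X=-X+\frac{\phi(v)}{1+s}+k_0\Delta X+\gamma\Delta\dot X .
\end{gathered}
\end{equation}
Here $\Omega$ is the rim speed and $\Delta$ is the discrete Laplacian with free ends. The AE signal is
\[
R_{AE}=\frac\gamma2\sum_{j=1}^{N-1}(\dot X_{j+1}-\dot X_j)^2 .
\]
Small $\delta$ means a stiff tape, and small $m$ a light one.

We take $\phi$ continuous, with three branches.
\begin{itemize}
\item The slow branch is $v=v_1w(\phi)$ for $0\le\phi\le1$. Here $w$ is smooth, $w(0)=0$, $w(1)=1$, and $w'>0$ on $(0,1]$.
\item On $[v_1,v_2]$, $\phi$ is any Lipschitz function decreasing strictly from $1$ to $\rho$.
\item The fast branch is $\phi=\varphi(\eta v)$ for $v\ge v_2=u_2/\eta$. Here $\varphi$ is smooth, $u_2>0$, $\varphi'>0$ for $u>u_2$, $\varphi(u_2)=\rho$ and $\varphi(u_3)=1$.
\end{itemize}
Thus $\eta$ measures the duration of a slip relative to the roller period. The maximum of $\phi$ is a corner, which Theorem 2 allows to be rounded. We assume $3/8\le\rho<1$; Ref.~\cite{DMA} has $\rho\approx0.7$. Fix $l/R$, $w$, $\varphi$ and any $\chi_0\in(0,1)$, and write $\chi=v_1/V$. The window of speeds will be
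\begin{equation}\label{window}
v_1/\chi_0\le V\le V_0 ,
\end{equation}
with $V_0$ independent of $v_1$. Unless other variables are shown, $O(\cdot)$ and $o(1)$ refer to $V\to0$ at fixed $\delta,\eta$, uniformly in $\chi\le\chi_0$. The letters $C$ and $c$ denote positive constants with the same uniformity.

We begin with $m=k_0=\gamma=0$, so that each strip obeys $\phi(v)=G\equiv(1+s)X$. It stays on the slow branch until $G$ reaches $1$, and then slips on the fast branch until $G$ falls to $\rho$. Lemma 2 below derives this rule from Eq.~(\ref{model}). Let $T$ be the map from one slip onset to the next, acting on the surface $G=1$ with coordinates $(a,\Omega)$. An onset is \emph{grazing} if $\dot G=0$ there. Let $\lambda_1\ge\lambda_2$ be the Lyapunov exponents of $T$. All estimates for them hold for both the upper and the lower limits in their definition.

\medskip\noindent\textbf{Theorem 1.} \emph{Fix $K>0$. For all sufficiently small $\delta,\eta>0$ there is $V_0>0$ such that the following hold at every speed in the window (\ref{window}).}

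\emph{(a) Every orbit starting with $|a|,|\Omega|\le K$ enters a region $\mathcal D$ with $T\mathcal D\subset\mathcal D$. No orbit in $\mathcal D$ is stable.}

\emph{(b) Almost every orbit in $\mathcal D$ never grazes. Every orbit that never grazes has $\lambda_1\ge\frac12\ln(V_c/V)-\frac12-o(1)>0$, and almost every orbit has}
\begin{equation}\label{law}
\lambda_1=\tfrac12\ln(V_c/V)+o(1),\qquad e^{\lambda_2}=|\mu|+o(1)<1 .
\end{equation}
\emph{The constants $\mu$ and $V_c$ depend on $V$ only through $\chi$, and are given in Eqs.~(\ref{mu}) and (\ref{Vc}).}

\emph{(c) Where $\mu\ne0$, and for $V$ small enough, the attractor $\bigcap_kT^k\mathcal D$ has nonempty interior. The attractor of the flow then has dimension three.}
\medskip

To construct $T$, first consider the stuck phase. Put $\ell(a)=\int_0^a\sigma$, $Y=X-\delta\ell$, $U=Y\ell+\delta\ell^2/2$ and $E=\Omega^2/2+U$. With $v=V\chi w(G)$,
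\begin{equation}\label{stick}
\dot a=\Omega-v,\qquad\dot\Omega=-U_a,\qquad\dot Y=V[1-\chi w(G)],\qquad\dot E=\ell\dot Y-vU_a .
\end{equation}
We extend $w$ smoothly a little past $1$, which continues this motion through the threshold. At $V=0$ it is an oscillation of amplitude $b$ and frequency $\nu(b,Y)$. The highest value of $G=(1+\delta\sigma)(Y+\delta\ell)$ in each period is a nondegenerate maximum at $a=b$. For small $V$ these maxima persist. We call them \emph{peaks}, and label them by $b=a$ and $g=G-1$.

The map from one peak to the next is $\Pi={\rm id}+V\mathbf f+O(V^2)$. The field $\mathbf f$ is found by integrating $\dot Y/V$ and $\dot E/V$ over one unperturbed period. Let $\Phi^r$ be its flow. The maps $\Pi$ and $\Phi^V$ differ by $O(V^2)$ in $C^1$, and both are within $O(V)$ of the identity in $C^2$. Summing the errors over $O(1/V)$ steps gives
\begin{equation}\label{avg}
\Pi^n=\Phi^{Vn}+O(V)\quad\text{in }C^1
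\end{equation}
for bounded $Vn$, on compact sets with $b>0$. The field $\mathbf f$ is smooth in $\delta$ down to $\delta=0$. There $dY/dr=2\pi[1-\chi w(Y)]/\sqrt Y$ and $dE/dY=b^2/4$ with $E=Yb^2/2$, so that $b\propto Y^{-1/4}$. In particular, for small $\delta$ the peak heights increase strictly, in steps of order $V$.

During a slip,
\[
\dot G=-v[(1+s)^2+\delta\sigma'X]+\Omega[s(1+s)+\delta\sigma'X]+(1+s)V<0 .
\]
Take $u=\eta v$ as the independent variable, with $dt=\varphi'(u)\,du/\dot G$ and $X=\varphi(u)/(1+s)$. The equations for $(a,\Omega)$ are then smooth in $(\delta,\eta,V)$, including at zero. Hence so is the landing point $(a_+,\Omega_+)$ on $G=\rho$.

Now set $V=0$, perform one slip from $(a,\Omega)$, and follow $\Phi^r$ from the landing amplitude until $g=0$. Let $\mathcal N(a,\Omega)$ be the value of $r$ required and $\mathcal F(a,\Omega)$ the final amplitude, and put $\mathcal T(a,\Omega)=\int(2\pi/\nu)\,dr$. For small $V$, the stuck phase contains about $\mathcal N/V$ oscillations and lasts about $\mathcal T/V$. Write
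\[
q=\rho^{1/4},\qquad \beta=\frac{1-\rho}{1+q},\qquad b_*=q\beta .
\]
The assumption $\rho\ge3/8$ gives $\beta<\rho$.

\medskip\noindent\textbf{Lemma 1.} \emph{For small $\delta,\eta>0$, the equation $\mathcal F(a,0)=a$ has a solution $y_*=b_*+O(\delta+\eta)$. At $(y_*,0)$,}
\[
|\mathcal F_a|<1,\qquad\mathcal F_\Omega<0,\qquad\mathcal N_\Omega>0,\qquad\mathcal T_\Omega>0,\qquad
|\mu|<1,\quad\text{where }\ \mu\equiv\mathcal F_a-\mathcal F_\Omega\mathcal N_a/\mathcal N_\Omega .
\]

\emph{Proof.} At $\delta=0$, $\mathcal N$ and $\mathcal T$ are constant. At $\eta=0$, a slip preserves $\Omega$ and $a_+$ does not depend on $\Omega$, so all three functions are even in $\Omega$. Therefore $\mathcal F_\Omega/\eta$, $\mathcal N_a/\delta$, $\mathcal N_\Omega/(\delta\eta)$ and $\mathcal T_\Omega/(\delta\eta)$ are smooth on $\Omega=0$. It is enough to evaluate them at $\delta=\eta=0$.

At $\delta=0$ a slip obeys $\dot X=-v$, $\dot a=\Omega-v$, $\dot\Omega=-aX$. With $u(X)=\varphi^{-1}(X)$ and $I_1=\int_\rho^1dX/u$, this gives, up to $O(\eta^2)$,
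\[
a_+=a-(1-\rho)+\eta I_1\Omega,\qquad
\Omega_+=\Omega-\eta\int_\rho^1(a-1+X)\,\frac{X\,dX}{u}.
\]
Also $\mathcal F=q(a_+^2+\Omega_+^2/\rho)^{1/2}$. At $\eta=0$ the fixed point is thus $b_*$, with $a_+=-\beta$ and $\mathcal F_a=-q$. It persists by the implicit function theorem. Differentiating in $\Omega$ gives
\[
\mathcal F_\Omega=-\eta I_2+O(\eta^2),\qquad
I_2=\frac q{\rho\beta}\int_\rho^1(X-\rho)(X-\beta)\frac{dX}{u}>0 .
\]

For $j=1$ and $j=0$ respectively, $2\pi\mathcal N$ and $\mathcal T$ equal $\int\nu^j\,dY/(1-\chi\langle w\rangle)$. The brackets denote the mean over a period. To first order in $\delta$ we have $U=Ya^2/2+\delta a^4/8$ and $G=Y+\delta(Ya+a^2/2)$. Hence
\[
\nu=\sqrt Y\Big(1+\frac{3\delta b^2}{16Y}\Big),\qquad\langle w\rangle=w(Y)+\frac{\delta b^2}4w'(Y).
\]
The integral runs from $\rho-\delta(\rho a_++a_+^2/2)$ to $1-\delta(\mathcal F+\mathcal F^2/2)$, and $b=\mathcal FY^{-1/4}+O(\delta)$ along it. With $W=1/(1-\chi w)$, it therefore equals
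\[
{\rm const}+\delta[B_j(a_+)-A_j(\mathcal F)]+O(\delta^2),
\]
where
\begin{align*}
B_j(a)&=\rho^{j/2}W(\rho)(\rho a+a^2/2),\\
A_j(b)&=W(1)(b+b^2/2)-b^2\int_\rho^1Y^{(j-1)/2}\Big(\frac{W'}4+\frac{3jW}{16Y}\Big)dY .
\end{align*}
Since $W'\ge0$, twice the last integral is at most $W(1)/(2\sqrt\rho)$ for $j=0$, and at most $W(1)(\frac12+\frac38\ln\frac1\rho)$ for $j=1$. Both bounds are below $W(1)$. Writing $A_j'=A_j'(b_*)$ and $B_j'=B_j'(-\beta)$, we obtain $0<B_j'<W(1)\le A_j'$. To leading order,
\[
2\pi\mathcal N_a=\delta(qA_1'+B_1'),\quad
2\pi\mathcal N_\Omega=\delta\eta(A_1'I_2+B_1'I_1),\quad
\mathcal T_\Omega=\delta\eta(A_0'I_2+B_0'I_1).
\]
These are positive. Finally, with $\vartheta=B_1'/A_1'\in(0,1)$,
\begin{equation}\label{mu}
\mu=\vartheta\,\frac{I_2-qI_1}{I_2+\vartheta I_1}+O(\delta+\eta),
\end{equation}
and the leading term lies in $(-q,\vartheta)$. \hfill$\square$
\medskip

The square root enters when we pass from peaks to onsets. At time $t$ from a peak $(b,g)$, Taylor's formula gives $G-1=g-Qt^2$, where $Q(b,g,t,V)>0$ is smooth. Put $y=b$ and $p=-t\sqrt Q$. The surface $G=1$ becomes $g=p^2$, and $(y,p)$ are smooth coordinates on it, with $p\ge0$ at onsets. At $V=p=0$ we have $(a,\Omega)=(y,0)$, $\partial_pa=0$ and $\partial_p\Omega=(2\sigma X/G_a)^{1/2}$, where $G_a$ is taken at fixed $Y$. Thus Lemma 1 holds with $(a,\Omega)$ replaced by $(y,p)$, and with the same $\mu$.

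Let $(b_n,g_n)$, $n\ge0$, be the peaks of the continued stuck motion after a slip. The next slip starts on the rise to the first peak that reaches the threshold. Hence
\[
T(y,p)=(y',p')=(b_n,\sqrt{g_n}),\qquad n=\min\{i:g_i\ge0\}.
\]
We call $n$ the \emph{branch}. On it $g_n=O(V)$, so Eq.~(\ref{avg}) gives
\begin{equation}\label{rough}
y'=\mathcal F+O(V),\qquad p'=O(\sqrt V),\qquad V\Delta t=\mathcal T+O(V),
\end{equation}
where $\Delta t$ is the duration of the cycle. This holds on any compact set of onsets whose landing amplitudes are bounded away from zero.

Near $(y_*,0)$ the landing point is close to a trough, so the first peak depends smoothly on $(y,p,V)$. Equation (\ref{avg}) then gives $(b_n,g_n)=\Phi^{Vn-\mathcal N}(\mathcal F,0)+O(V)$ in $C^1$, for each $n$. Let $(f,h)$ be the value of $\mathbf f$ at $(b,g)=(y_*,0)$, so that $h>0$. Whenever $y-y_*$, $p$ and $Vn-\mathcal N$ are $O(\sqrt V)$, we obtain
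\begin{equation}\label{fine}
\begin{gathered}
g_n=h(Vn-\mathcal N)+O(V),\qquad g_n-g_{n-1}=Vh+O(V^{3/2}),\\
dg_n=-h\,d\mathcal N+O(\sqrt V),\qquad db_n=d\mathcal F-f\,d\mathcal N+O(\sqrt V).
\end{gathered}
\end{equation}
From now on, derivatives of $\mathcal F,\mathcal N,\mathcal T$ are evaluated at $(y_*,0)$, and $\mathcal T_*=\mathcal T(y_*,0)$. Define $x=p/\sqrt{Vh}$, $\Lambda=\frac12\mathcal N_p\sqrt{h/V}$ and
\begin{equation}\label{Vc}
V_c=\frac e4\,h\,\mathcal N_p^2
=\frac{e\,\delta\eta^2(1-\chi)\,b_*}{4\pi(1+b_*)}\,(A_1'I_2+B_1'I_1)^2\,[1+O(\delta+\eta)] .
\end{equation}
The second form uses the leading values $h=2\pi(1-\chi)$ and $(\partial_p\Omega)^2=2b_*/[\delta(1+b_*)]$. Note that $\ln\Lambda+\frac12=\frac12\ln(V_c/V)$.

\medskip\emph{Proof of Theorem 1.} Put $\bar x=1+V^{1/4}$ and $\mathcal D=\{|y-y_*|\le K_1\sqrt V,\ 0\le x\le\bar x\}$. On a neighborhood of $b_*$ independent of small $\delta,\eta$, we have $|\mathcal F_y|\le q'<1$. There Eq.~(\ref{rough}) gives $|y'-y_*|\le q'|y-y_*|+Cp+CV$. Moreover $p'^2\le g_n-g_{n-1}$. For large $K_1$, it follows that $T\mathcal D\subset\mathcal D$, and that $\mathcal D$ absorbs all onsets with $y$ in this neighborhood and $p=O(\sqrt V)$.

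To see that orbits reach this neighborhood, fix a small $\zeta>0$. On a bounded set of onsets, the landing amplitude is within $O(\delta+\eta+V)$ of
\[
b_0=[(a-1+\rho)^2+\Omega^2/\rho]^{1/2}.
\]
If $b_0\ge\zeta$, Eq.~(\ref{rough}) places the next onset within $\zeta$ of $(qb_0,0)$, once $\delta$, $\eta$ and then $V$ are small. If $b_0<\zeta$, consider $\tilde E=\dot a^2/2+U$. Its derivative is $\ell\dot Y-\dot a\dot v$, which is bounded by $C_0V(\tilde E+V^2)$ with $C_0$ independent of $\delta,\eta$. Since $\dot Y\ge(1-\chi_0)V$, the stuck phase ends within a time $O(1/V)$. By Gronwall's inequality the next onset has size $O(\zeta)$.

In both cases $T$ is within $O(\zeta)$ of the map $(a,\Omega)\mapsto(qb_0,0)$, uniformly in small $\delta,\eta$. On $\Omega=0$ this map is the contraction $a\mapsto q|a-1+\rho|$, with fixed point $b_*$. Orbits therefore remain bounded, come within $O(\zeta)$ of $(b_*,0)$, and then enter $\mathcal D$.

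Call a curve in $\mathcal D$ \emph{steep} if $|dy|\le V^{1/4}|dp|$ along it. On a steep curve within one branch, Eq.~(\ref{fine}) and $p'=\sqrt{g_n}$ give
\begin{equation}\label{stretch}
|dx'|=[1+o(1)]\frac{\Lambda}{x'}|dx|,\qquad|dy'|\le C|dp|,\qquad|\det DT|=[|\mu|+o(1)]\frac\Lambda{x'} .
\end{equation}
The image is again steep, and is stretched by at least $\Lambda/2$. Thus any steep arc is eventually cut by a branch boundary $g_n=0$. The two sides of the cut are sent to $x'\approx0$ and $x'\approx1$, so no orbit is stable. This proves (a).

Steep vectors span the plane, so Eq.~(\ref{stretch}) determines the growth of $\|DT^k\|$. On an orbit that never grazes, it gives $e^{\lambda_2}=|\mu|+o(1)$ and
\[
\frac1k\ln\|DT^k\|=\ln\Lambda+\frac1k\sum_{i=1}^k\ln\frac1{x_i}+o(1),
\]
up to a term that vanishes as $k\to\infty$. Since $x_i\le\bar x$, the lower bound in (b) follows.

It remains to evaluate the average. Take a segment $y={\rm const}$ in $\mathcal D$. Only countably many of its points ever graze. Fix $z\in(0,1)$ and put $J_l=(\bar xz^{l+1},\bar xz^l]$ for $l\ge0$. By Eq.~(\ref{fine}), branch boundaries cut a steep curve at spacings $[1+o(1)]/(2\Lambda)$ in $x$. A steep arc with $x\in J_l$ therefore meets at most $[2+o(1)]\Lambda|J_l|+2$ branches. Count the arcs at each step, and pull the last ones back using Eq.~(\ref{stretch}). The set on which $x_i\in J_{l_i}$ for $1\le i\le k$ then has length at most
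\[
C\Lambda\prod_{i=1}^k\pi_{l_i},\qquad\pi_l=[2+o(1)]\,(|J_l|+\Lambda^{-1})\sup J_l .
\]
For $|\tau|<1$, the integral of $\prod_{i\le k}x_i^{-\tau}$ over the segment is thus at most $C\Lambda Z^k$, where $Z=\sum_l\pi_l\sup_{J_l}x^{-\tau}$. Markov's inequality and the Borel--Cantelli lemma give, almost everywhere,
\[
\limsup_{k\to\infty}\frac\tau k\sum_{i=1}^k\ln\frac1{x_i}\le\ln Z .
\]
As $V\to0$ and then $z\to1$, the sum $Z$ tends to $\int_0^12x^{1-\tau}dx=2/(2-\tau)$. The logarithm of this limit is $\tau/2+O(\tau^2)$. Taking small $\tau$ of both signs shows that the average is $\frac12+o(1)$. Fubini's theorem completes (b).

For (c), let $p_c=\frac12\sqrt{Vh}$, let $y_c$ solve $\mathcal F(y_c,p_c)=y_c$, and let $n_c$ be the integer nearest to $\mathcal N(y_c,p_c)/V$. Hats denote deviations from these values. On branch $n$, Eqs.~(\ref{rough}) and (\ref{fine}) give
\begin{equation}\label{code}
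\begin{gathered}
\hat p=\frac{V\hat n-\mathcal N_y\hat y}{\mathcal N_p}+O(V),\qquad
\hat y'=\mu\hat y+\frac{\mathcal F_p}{\mathcal N_p}V\hat n+O(V),\\
\Delta t=\frac{\mathcal T(y_c,p_c)}V+\frac{\mathcal T_p}{\mathcal N_p}\hat n+\Big(\mathcal T_y-\frac{\mathcal T_p\mathcal N_y}{\mathcal N_p}\Big)\frac{\hat y}V+O(1).
\end{gathered}
\end{equation}
Let $\mathcal B=\{|\hat y|\le c_1\sqrt V,\ \frac13\le x\le\frac23\}$ with $c_1$ small. It lies in $\mathcal D$ if $K_1$ is large. Given $(y_0,p_0)\in\mathcal B$, choose $\hat n$ nearest to $\hat y_0\mathcal N_p/(V\mathcal F_p)$. The curve $g_n=p_0^2$ is a graph over $|\hat y|\le c_1\sqrt V$, and lies in $\mathcal B$ and in branch $n$. Along it $y'=y_0+\mu\hat y+O(V)$. If $\mu\ne0$ and $V$ is small, $y'$ takes the value $y_0$. Hence $\mathcal B\subset T\mathcal B$, and so $\mathcal B\subset\bigcap_kT^k\mathcal D$. \hfill$\square$
\medskip

We now restore the mass and the coupling, and turn to the sound. For a set of solutions, let $\mathcal M(t,r)$ be the largest number of their signals $R_{AE}$ that pairwise differ by more than $r$ somewhere on $[0,t]$. The acoustic entropy is
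\[
h_{AE}=\lim_{r\to0}\limsup_{t\to\infty}\frac1t\ln\mathcal M(t,r).
\]

\medskip\noindent\textbf{Theorem 2.} \emph{Fix $N\ge2$. For all sufficiently small $\delta,\eta>0$ there are $V_0,C>0$ with the following property. Take any $\phi$ as above with $0<v_1\le\chi_0V_0$. Let $m>0$ be small enough, and then let $k_0\ge0$ and $\gamma>0$ be small enough. At every speed in the window (\ref{window}), Eq.~(\ref{model}) has a compact forward invariant set of stick-slip solutions with}
\begin{equation}\label{ent}
h_{AE}\ge\frac V{\mathcal T_*}\Big[\frac{N-1}2\ln\frac{V_c}V-C\Big]>0 .
\end{equation}
\emph{The same holds for every Lipschitz peel force function that is uniformly close enough to $\phi$.}
\medskip

We need the classical passage to relaxation motion \cite{MR}, and give the argument because $\phi$ has a corner.

\medskip\noindent\textbf{Lemma 2.} \emph{Consider a compact family of massless motions over a bounded time, which start stuck with $G<1$ and meet their switching thresholds only transversally. Take the solutions for one uncoupled strip with the same initial $(a,\Omega,X)$, and with initial $v$ in a compact subset of $(0,v_1)$. As $m\to0$ they converge uniformly in $(a,\Omega,X)$. They also converge in $v$ away from the initial and switching times.}

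\emph{Proof.} Differentiating $(1+s)v=V+s\Omega-\dot X$ gives
\[
m(1+s)^2\dot v=G-\phi(v)+O(m).
\]
The sign of the right side keeps $v$ bounded, so $(a,\Omega,X)$ and $G$ have bounded derivatives. The same sign forces $v$ to approach and follow the slow branch while $G\le1-\zeta$, and the fast branch while $G\ge\rho+\zeta$, for any fixed $\zeta>0$. Gronwall's inequality gives convergence on these intervals.

Near a transversal upper switching point, choose a small $d>0$ such that $\dot G\ge c$ for $|v-v_1|\le d$. Take $\zeta$ much smaller than $d$, $1-\phi(v_1+d)$ and $1-\phi(u_3/\eta-d)$. From the level $1-\zeta$, $G$ increases until $v$ reaches $v_1+d$. This takes a time $O(\zeta)+O(m/\zeta)$, because $\dot v\ge c\zeta/m$ once $G\ge1+\zeta$. At that moment $G\ge1-\zeta$, so $G-\phi(v)$ is bounded below by a positive constant on $[v_1+d,u_3/\eta-d]$. The velocity crosses this interval in a time $O(m)$, and then approaches the fast branch. The other variables have changed by $O(\zeta)+O(m/\zeta)$.

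The lower switching point is treated in the same way with the signs reversed. Let $m\to0$ and then $\zeta\to0$. \hfill$\square$
\medskip

\emph{Proof of Theorem 2.} We first construct a horseshoe for $T$. For $|\hat n|\le c_2V^{-1/2}$, put
\[
\psi_n=\frac{4g_n}{Vh}-\frac54,\qquad S_n=\{|\hat y|\le c_1\sqrt V,\ |\psi_n|\le1\}.
\]
On $S_n$ we have $g_{n-1}<-Vh/3$ and $\frac14\le x'\le\frac34$. So the branch is $n$, and all switching is transversal. Choose $c_1$ small, and then $c_2$ much smaller. Since $|\mu|<1$ and $\mathcal N_p>0$, Eqs.~(\ref{fine}) and (\ref{code}) give three facts.
\begin{itemize}
\item[(i)] For $|\hat y|\le c_1\sqrt V$, we have $\psi_n>1$ when $x\le\frac13$, and $\psi_n<-1$ when $x\ge\frac23$.
\item[(ii)] The image $TS_n$ lies in $|\hat y|<c_1\sqrt V$.
\item[(iii)] On the edges $\psi_n=\pm1$ of $S_n$ we have $\pm\psi_{n'}\circ T<-1$, for every allowed $n'$.
\end{itemize}

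Move the section to the level $G=1-Vh/4$, just before onset, labeling each point by the onset it leads to. For $m>0$, require also that $v$ be close to the slow branch there. The first return to this level after a slip is transversal. By Lemma 2, properties (i)--(iii), the condition on $v$, and Eq.~(\ref{code}) all hold for small $m$. At fixed $m$ they survive any sufficiently small continuous forcing, by continuous dependence over one cycle. The coupling terms and a small change of $\phi$ are such a forcing. The conditions are strict and the window is compact, so one choice of the small parameters serves for all $V$.

Next we show that the strips can follow arbitrary words $(n_0^j,n_1^j,\dots)$ simultaneously, although their phases drift apart. The argument is of covering type \cite{ZG}; the problem of drifting phases is also treated in Ref.~\cite{TZ}. Cut off the vector field outside a neighborhood of the orbits just constructed. The flow is then complete, and the forcing on each strip is always small. Start strip $j$ on the section at time $0$, on the slow branch, with $\hat y=0$ and $x=x^j\in[\frac13,\frac23]$.

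Fix $k$, and follow the returns of strip $j$. Stop at the first index $i$ with $|\psi_{n_i^j}|\ge1$, or at $i=k$ if there is no earlier one. Let $\xi_j$ be $(-1)^i\psi_{n_i^j}$, truncated to $[-1,1]$. By (ii) and (iii), $\xi_j$ is continuous in $(x^1,\dots,x^N)$. By (i), it equals $+1$ on the face $x^j=\frac13$ and $-1$ on the opposite face.

The Poincar\'e--Miranda theorem \cite{Kulpa} states that continuous functions on a cube, each with opposite signs on its own pair of opposite faces, have a common zero. At this zero every strip follows its word for $k$ cycles. Letting $k\to\infty$ along a convergent subsequence of initial data realizes the infinite words. The cutoff is inactive on these solutions. Their closure is the required invariant set.

Finally we recover the words from the signal. Let $t_i^j$ be the times at which strip $j$ crosses the section. Their spacings lie in $[t_-,t_+]$, where $t_\pm=\mathcal T_*/V+O(V^{-1/2})$. Suppose that two words for a strip first differ at index $i$. By Eq.~(\ref{code}) and $|\mu|<1$, the two values of $\hat y_i$ differ by $O(V)$. The two values of $\Delta t_i$ therefore differ by at least $|n_i-\tilde n_i|\,\mathcal T_p/\mathcal N_p-C$. Keep only the letters divisible by a suitable fixed integer, so that this exceeds $2$. There remain $M\ge cV^{-1/2}$ letters, and the integer parts of the $t_i^j$ determine the words.

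Call strip $j$ \emph{active} during the intervals $[t_i^j,t_i^j+1]$, which contain its slips. Each such interval contains an instant at which $|\dot X_j|\ge P\equiv u_2/(2\eta)$. An inactive strip has $|\dot X_j|=O(\delta+V)\le P/(8N)$. Thus $R_{AE}\le\gamma P^2/(32N)$ when all strips are inactive. By the Cauchy--Schwarz inequality, $R_{AE}\ge\gamma P^2/(8N)$ when some $|\dot X_j|\ge P$ and strip $1$ is inactive. Take $r=\gamma P^2/(16N)$.

Choose one solution for each of the $M^{Nk}$ collections of words of length $k$, and put $t=kt_++1$. Fix one of them as a reference. We count those whose signal is within $r$ of the reference signal on $[0,t]$.

The integer parts of the crossing times of strip $1$ can be chosen in at most $(CV^{-1/2})^{t/t_-+1}$ ways. For $j\ge2$ and $i\le k$, the bounds on $R_{AE}$ force $t_i^j$ to be within distance $1$ of one of two kinds of event: a crossing of strip $1$ in the same solution, or a crossing of some strip in the reference solution. Given the integer part of $t_{i-1}^j$, the permitted range for $t_i^j$ has length $O(V^{-1/2})$, much less than $t_-$. It meets each of these $N+1$ sequences at most once, leaving at most $3(N+1)$ choices for the integer part of $t_i^j$. Hence
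\[
\mathcal M(t,r)\ge\frac{M^{Nk}}{(CV^{-1/2})^{t/t_-+1}(3N+3)^{Nk}} .
\]
Taking logarithms and letting $k\to\infty$ gives Eq.~(\ref{ent}). \hfill$\square$
\medskip

Since $R_{AE}$ is a continuous function of the state, the topological entropy of Eq.~(\ref{model}) on this set is at least $h_{AE}$. For a smooth peel force function, the variational principle and Ruelle's inequality \cite{Ruelle} then give an ergodic invariant measure with a positive Lyapunov exponent.

Sustained emission is confined to a bounded range of speeds, and this needs no small parameter.

\medskip\noindent\textbf{Proposition.} \emph{Let $m,\gamma>0$ and $k_0\ge0$. Suppose that $V\le v_1w(\rho)$ or $V\ge u_3/\eta$. Every solution that stays in a compact subset of $\{v_j>0,\ 1+s_j>0\}$ has $\int_0^\infty R_{AE}\,dt<\infty$ and $R_{AE}\to0$.}

\emph{Proof.} Let
\[
\mathcal H=\sum_j\Big[\frac m2\dot X_j^2+\frac12\big(X_j-\phi(V)\big)^2+\frac\delta2(\Omega_j-V)^2+\delta\phi(V)\ell(a_j)\Big]+\frac{k_0}2\sum_j(X_{j+1}-X_j)^2 .
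\]
Using $\dot X-s(\Omega-V)=(1+s)(V-v)$ and $\dot X-s\dot a=V-v$, we find
\[
\dot{\mathcal H}=-\sum_j[\phi(v_j)-\phi(V)](v_j-V)-2R_{AE}.
\]
At the stated speeds each term of the sum is nonnegative. Since $\mathcal H$ is bounded, $R_{AE}$ is integrable. It is also uniformly continuous, so it tends to zero. \hfill$\square$
\medskip

These results give a definite picture of the chaotic window. A slip displaces the peel point and leaves the roller ringing. The ringing modulates the peel angle, so the threshold is reached near a crest, at a rate of order $\sqrt V$. A small change of state then shifts the next onset by an amount larger by $V^{-1/2}$. This amplification occurs in every cycle, which is why the massless model has no periodic windows in the interval. The acoustic bursts mark the slips, and Eq.~(\ref{ent}) shows that their timing carries the resulting entropy. For $V\gg v_1$, Eq.~(\ref{law}) predicts that the exponent per cycle decreases by $\frac12$ for each unit increase of $\ln V$. The exponent per unit time is $V\lambda_1/\mathcal T_*$ to leading order.

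The limits of the analysis should be stated. The theorems are asymptotic in $\delta$, $\eta$, $m$ and the coupling. They do not cover the parameters simulated in Ref.~\cite{KCA}, where $\delta\approx3$, and they concern the model rather than the recorded data. Attraction is proved only in the massless limit; at positive mass we obtain a chaotic invariant set. We have not located the upper edge of the window. The dimension in Theorem 1(c) is that of the attractor as a set, and the correlation dimension remains undetermined.

Within these limits, the chaotic window suggested in Ref.~\cite{KCA} is a property of a whole class of peel force functions. Its ingredients are slow loading, a threshold, and a lightly damped vibration that modulates the threshold and is renewed by each slip. They may also be present in sliding friction and in tests of the Portevin--Le Chatelier effect \cite{GA}. Whether they account for the windows seen there is open, and could be tested by damping the vibration of the loading device.

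\end{document}
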